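\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\relint}{\operatorname{relint}}

\begin{document}
\title{On the Gaussian entropy of the faces of a convex polyhedron.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Project a standard Gaussian vector onto a convex polyhedron $K\subset\R^d$ and record the face $F$ in which it lands. We prove that the Shannon entropy of $F$ is at least
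\[
-\tr\big(A\log A+(I-A)\log(I-A)\big),
\]
where $A$ is the expectation of the orthogonal projection onto the direction of $F$. Equality holds exactly for orthogonal products of lines, half-lines and points. When $K=-K$, we show that the term $\frac4{9d}(\tr(A-A^2))^2$ can be added to this bound. These inequalities are entropic counterparts of the bound $2^d$ for the number of faces of a pointed polyhedron and of the weak form of Kalai's $3^d$ conjecture. They do not settle that conjecture.
\end{abstract}
\maketitle

\section{Introduction.}
A $d$-dimensional convex polyhedron $K$ which contains no line satisfies
\begin{equation}\label{eq:count}
N(K)\ge N(\R_+^d)=2^d,
\end{equation}
where $N(K)$ is the number of nonempty faces of $K$, including $K$ itself. This classical fact follows from the minimality of the face numbers of the simplex \cite{G}, applied to a vertex figure of $K$.\\

For centrally symmetric polytopes, the role of the orthant should be played by the cube.
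\begin{conjecture}[Kalai \cite{K}]\label{conj:kalai}
Every centrally symmetric $d$-polytope $K$ satisfies $N(K)\ge 3^d$.
\end{conjecture}
Stanley \cite{S} proved this for simple and for simplicial polytopes. Dimension four is due to Sanyal, Werner and Ziegler \cite{SWZ}, and for dimension five we refer to \cite{DL}. The unconditional case was obtained by Chambers and Portnoy \cite{CP} and by Sanyal and Winter \cite{SW}. Bondarenko and Poliakova \cite{BP} proved the weak form $N(K)>2.01^d$ by comparing faces with flags and using a lower bound for the volume product. They also announce $2.4^d$ as a consequence of the symmetric Mahler inequality.\\

A count gives the same weight to all faces, however small their angles are. The nearest point map $\Pi:\R^d\to K$ provides natural weights, and one may ask for versions of these bounds in which $\log N(K)$ is replaced by the entropy of the weights.

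\begin{definition}
Let $K\subset\R^d$ be a nonempty convex polyhedron and let $X$ be a standard Gaussian vector in $\R^d$. For a nonempty face $F$ of $K$, let $p_F=\P(\Pi(X)\in\relint F)$ and let $P_F$ be the orthogonal projection onto the linear span of $F-F$. We set
\[
H(K)=-\sum_Fp_F\log p_F\qquad\hbox{and}\qquad A(K)=\sum_Fp_FP_F .
\]
\end{definition}
Thus $H(K)\le\log N(K)$. When $K$ is a cone, $p_F$ is the product of the internal and the external angle of $F$, as in the angle-sum relations of McMullen \cite{M}, and $\tr A(K)$ is the statistical dimension of Amelunxen, Lotz, McCoy and Tropp \cite{ALMT}.

There is no positive lower bound for $H(K)$ in terms of $d$ alone, because one face may carry almost all the weight. In that case $A(K)$ is close to a projection. Our first result gives the exact amount of entropy which is forced when $A(K)$ is far from every projection. We write $h(a)=-a\log a-(1-a)\log(1-a)$ for $a\in[0,1]$.

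\begin{theorem}\label{th:main}
Let $K\subset\R^d$ be a nonempty convex polyhedron. Then
\[
H(K)\ge\tr h(A(K)),
\]
with equality if and only if, in some orthonormal basis, $K=J_1\times\cdots\times J_d$, where each $J_i$ is $\R$, a closed half-line or a point.
\end{theorem}
In particular $H(K)\ge d\log2$ whenever $A(K)=I/2$, with equality only for an orthant with apex at the origin. This is the entropic form of \eqref{eq:count}. The inequality is false for arbitrary random projections: a fair choice between two complementary projections has mean $I/2$ and entropy $\log 2$.

Our second result shows that central symmetry forces an additional term.

\begin{theorem}\label{th:sym}
Let $K\subset\R^d$ be a $d$-polytope such that $K=-K$ and let $A=A(K)$. Then
\[
H(K)\ge\tr h(A)+\frac4{9d}\big(\tr(A-A^2)\big)^2 .
\]
\end{theorem}

\begin{remark}
These results fall short of Conjecture \ref{conj:kalai}, and we claim no improvement of the bounds for $N(K)$ recalled above. For $A=I/2$, Theorem \ref{th:sym} gives $H(K)\ge d(\log2+\frac1{36})$, whereas the cube with $A=I/2$ has entropy $\frac32d\log 2$. What the two theorems add is control of the entropy, which does not follow from any lower bound for the number of faces.
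\end{remark}

The proof of Theorem \ref{th:main} compares the two sides along the heat flow. This scheme is standard: it is the semigroup method of Bakry and Ledoux \cite{BL}, or Eldan's stochastic localization \cite{E} applied to the Gaussian measure. The specific input is that $P_F$ is the Hessian of a function, so that its averaged derivative is a symmetric tensor of order three. Gaussian projections onto cones, together with matrix-valued Hermite expansions, also appear in the work \cite{O} on Mahler's conjecture, but no result of that paper is used here. For the equality case we need the following classical fact on acute-angled polyhedra, see \cite{A,C}.

\begin{proposition}\label{prop:acute}
Let $K\subset\R^d$ be a $d$-dimensional convex polyhedron whose dihedral angles are all at most $\pi/2$. Then two facets of $K$ either meet in a face of dimension $d-2$ or are parallel.
\end{proposition}

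Section 2 introduces the heat flow attached to $K$ and computes the evolution of the two entropies. Section 3 contains the proof of Theorem \ref{th:main} and Section 4 that of Theorem \ref{th:sym}.

\section{Construction and properties of the associated heat flow.}
Under orthogonal products, $H$ is additive and $A$ is the direct sum of the matrices of the factors. A line and a point both have $H=\tr h(A)=0$. Since every nonempty polyhedron is the orthogonal product of a line-free polyhedron of full dimension in some subspace with lines and points, we assume from now on that $K$ is $d$-dimensional and contains no line.

\subsection{The cells of the nearest point map.}
Let $N_F$ be the normal cone of $K$ at a nonempty face $F$. The cells
\[
C_F=\Pi^{-1}(\relint F)=\relint F+N_F
\]
form a partition of $\R^d$, and each has nonempty interior. On $C_F$, the map $\Pi$ is the orthogonal projection onto the affine hull of $F$. Let $P(x)=P_F$ for $x\in C_F$. The map $\Pi$ is Lipschitz, so its weak derivative is $P$. It is also the gradient of
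\[
\varphi(x)=\tfrac12|x|^2-\tfrac12\operatorname{dist}(x,K)^2 .
\]
Hence $P=\nabla^2\varphi$ in the sense of distributions.

\subsection{Evolution of the two entropies.}
For $t>0$ and $y\in\R^d$, put
\[
p_F(t,y)=\P(y+\sqrt tX\in C_F),\qquad A(t,y)=\sum_Fp_F(t,y)P_F .
\]
These functions are smooth and are annihilated by $L=\partial_t-\frac12\Delta$. All the $p_F(t,y)$ are positive. Since $P_K=I$ and $P_F=0$ for a vertex $F$, the eigenvalues of $A(t,y)$ lie in $(0,1)$. Moreover $A(t,\cdot)$ is the Hessian of $y\mapsto\E\varphi(y+\sqrt tX)$. Therefore, in any orthonormal basis, the tensor
\begin{equation}\label{eq:T}
T_{ijk}=\partial_kA_{ij}
\end{equation}
is symmetric in its three indices. We shall study the bounded smooth function
\[
\Phi(t,y)=-\sum_Fp_F(t,y)\log p_F(t,y)-\tr h(A(t,y)),
\]
which satisfies $\Phi(1,0)=H(K)-\tr h(A(K))$. For $a,b\in(0,1)$, let
\[
\kappa(a,b)=-\frac{h'(a)-h'(b)}{a-b}\quad\hbox{if } a\ne b,\qquad \kappa(a,a)=\frac1{a(1-a)} .
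\]

\begin{lemma}\label{lem:evol}
Fix $(t,y)$ and choose an orthonormal basis in which $A(t,y)$ is diagonal, with entries $a_1,\dots,a_d$. Then, at this point,
\[
2L\Phi=\sum_F\frac{|\nabla p_F|^2}{p_F}-\sum_{i,j,k}\kappa(a_i,a_j)T_{ijk}^2 .
\]
\end{lemma}
\begin{proof}
If a vector-valued function $q$ satisfies $Lq=0$ and $\Psi$ is smooth, then
\[
2L\Psi(q)=-\sum_kD^2\Psi(q)[\partial_kq,\partial_kq].
\]
Taking $q=p_F$ and $\Psi(p)=-p\log p$ gives the first sum. For the second, take $q=A$ and $\Psi(A)=\tr h(A)$. The gradient of $\Psi$ is $h'(A)$, and the Daleckii--Krein formula \cite[Chapter V]{B} says that, at a diagonal matrix, the derivative of $h'(A)$ in a symmetric direction $B$ has entries $-\kappa(a_i,a_j)B_{ij}$. Thus $D^2\Psi(A)[B,B]=-\sum_{i,j}\kappa(a_i,a_j)B_{ij}^2$.
\end{proof}

\begin{lemma}\label{lem:kappa}
For $a,b\in(0,1)$, one has
\[
\kappa(a,b)\le\frac1{\sqrt{a(1-a)\,b(1-b)}},
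\]
with equality only if $a=b$.
\end{lemma}
\begin{proof}
Write $a=e^\alpha/(1+e^\alpha)$ and $b=e^\beta/(1+e^\beta)$. Then $h'(b)-h'(a)=\alpha-\beta$ and
\[
a-b=2\sinh\Big(\frac{\alpha-\beta}2\Big)\sqrt{a(1-a)\,b(1-b)} .
\]
The claim follows from $s/\sinh s<1$ for $s\neq0$.
\end{proof}

\section{Proof of the inequality for general polyhedra.}
The next lemma is where the symmetry of the tensor \eqref{eq:T} is used.

\begin{lemma}\label{lem:tensor}
With the notation of Lemma \ref{lem:evol} and $v_i=a_i(1-a_i)$, one has
\[
\sum_{i,j,k}\frac{T_{ijk}^2}{\sqrt{v_iv_j}}\le\sum_F\frac{|\nabla p_F|^2}{p_F}.
\]
\end{lemma}
\begin{proof}
Set
\[
V=A-A^2,\qquad B_F=P_F-A,\qquad w_F=V^{-1/2}\,\frac{\nabla p_F}{p_F}.
\]
Since $P_F^2=P_F$, we have $\sum_Fp_FB_F^2=V$. Consequently,
\begin{equation}\label{eq:square}
\sum_{F,G}p_Fp_G|B_Fw_G|^2=\sum_Gp_G\langle Vw_G,w_G\rangle=\sum_G\frac{|\nabla p_G|^2}{p_G}.
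\end{equation}
Since $\sum_F\nabla p_F=0$, we also have $\sum_Fp_F(B_F)_{ij}(w_F)_k=T_{ijk}/\sqrt{v_k}$. Hence
\begin{align*}
\sum_{F,G}p_Fp_G\langle B_Fw_G,B_Gw_F\rangle
&=\sum_{i,j,k}\Big(\sum_Fp_F(B_F)_{ij}(w_F)_k\Big)\Big(\sum_Gp_G(B_G)_{ik}(w_G)_j\Big)\\
&=\sum_{i,j,k}\frac{T_{ijk}T_{ikj}}{\sqrt{v_jv_k}}=\sum_{i,j,k}\frac{T_{ijk}^2}{\sqrt{v_iv_j}},
\end{align*}
where the last step uses the symmetry of $T$. By the Cauchy--Schwarz inequality, the left-hand side is at most \eqref{eq:square}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:main}]
Lemmas \ref{lem:evol}, \ref{lem:kappa} and \ref{lem:tensor} give
\begin{equation}\label{eq:super}
2L\Phi\ge\sum_{i,j,k}\Big(\frac1{\sqrt{v_iv_j}}-\kappa(a_i,a_j)\Big)T_{ijk}^2\ge0 .
\end{equation}
Fix $(t,y)$ and let $(W_s)$ be a Brownian motion started at $y$. By It\^o's formula, $\Phi(t-s,W_s)$ is a local supermartingale for $0\le s<t$. It is bounded, so it is a supermartingale, and
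\begin{equation}\label{eq:mean}
\Phi(t,y)\ge\E\,\Phi(t-s,W_s),\qquad 0\le s<t .
\end{equation}
Almost surely, $W_t$ lies in the interior of some cell $C_F$. As $s\to t$, we then have $p_F(t-s,W_s)\to1$ and $A(t-s,W_s)\to P_F$, so that $\Phi(t-s,W_s)\to0$. Dominated convergence gives
\begin{equation}\label{eq:pos}
\Phi(t,y)\ge0\qquad\hbox{for all } t>0,\ y\in\R^d .
\end{equation}
At $(1,0)$, this is the stated inequality. We now turn to the equality case, and first assume that $\Phi(1,0)=0$.

\begin{itemize}
\item \underline{The matrix $A$ commutes with its derivatives.}
By \eqref{eq:mean}, \eqref{eq:pos} and continuity, $\Phi$ vanishes on $(0,1)\times\R^d$. Hence so does $L\Phi$. By \eqref{eq:super} and the equality case of Lemma \ref{lem:kappa}, $T_{ijk}=0$ whenever $a_i\ne a_j$. In other words,
\begin{equation}\label{eq:comm}
[A,\partial_kA]=0\qquad\hbox{on }(0,1)\times\R^d,\quad 1\le k\le d .
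\end{equation}

\item \underline{All dihedral angles are right.}
Let $d\ge2$, let $G$ be a face of dimension $d-2$, let $F_1,F_2$ be the two facets containing it and let $z\in\relint G$. Near $z$, the polyhedron $K$ coincides with $z+K'$, where the cone $K'$ is the orthogonal product of $\R^{d-2}$ with a planar wedge of angle $\theta\in(0,\pi)$. Their nearest point maps also coincide near $z$. Thus, as $t\to0$, the function $y\mapsto A(t,z+\sqrt ty)$ converges pointwise, with its first derivatives, to
\[
A'(y)=q_K(y)I+q_G(y)P_G+q_1(y)P_{F_1}+q_2(y)P_{F_2},
\]
where the coefficients are the probabilities that $y+X$ lies in each of the four cells of $K'$. The matrices $I$ and $P_G$ commute with $P_{F_1}$ and $P_{F_2}$, so \eqref{eq:comm} yields
\[
(q_1\partial_kq_2-q_2\partial_kq_1)\,[P_{F_1},P_{F_2}]=0 .
\]
The ratio $q_1/q_2$ is not constant, because it tends to infinity along any ray interior to the cell of the first facet. Hence $P_{F_1}$ and $P_{F_2}$ commute, which means that $\theta=\pi/2$.

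\item \underline{Reduction to dimension one.}
By Proposition \ref{prop:acute}, any two facets of $K$ are orthogonal or parallel. So $K$ is an orthogonal product of half-lines and bounded intervals, and $\Phi(1,0)$ is the sum of the corresponding quantities for the factors. For a half-line, the weights are $A$ and $1-A$, so $H=h(A)$. For a bounded interval, the weight $1-A$ is split into two positive parts, so $H>h(A)$. Therefore every factor is a half-line.
\end{itemize}
The last computation also shows that equality holds for products of half-lines.
\end{proof}

\section{Proof of the inequality for symmetric polytopes.}
In this section $K=-K$. We write $A=A(K)$ and $V=A-A^2$, we let $F$ be the random face such that $X\in C_F$, and we put $u_F=\E[X\mid F]$. We first show that $F$ carries a definite amount of linear information on $X$.

\begin{lemma}\label{lem:fold}
One has $\E|u_F|^2\ge\frac83\tr V$.
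\end{lemma}
\begin{proof}
The map $R(x)=2\Pi(x)-x$ is odd and Lipschitz, and its derivative $2P-I$ is an orthogonal matrix almost everywhere. Let $R=\sum_kR_k$ be its Hermite expansion, in which only odd degrees occur. Then
\[
\sum_kk\,\E|R_k(X)|^2=\E\tr\big((2P(X)-I)^2\big)=d .
\]
Gaussian integration by parts gives $R_1(x)=(2A-I)x$, so $\E|R_1(X)|^2=d-4\tr V$. All other components have degree at least $3$, whence
\[
\E|R(X)|^2\le d-4\tr V+\tfrac43\tr V=d-\tfrac83\tr V .
\]
On each cell $C_F$, the map $R$ is an affine isometry, so $|R(x)|=|x-z_F|$ for some point $z_F$. Since the conditional expectation minimizes the mean square error,
\[
\E|R(X)|^2=\E|X-z_F|^2\ge\E|X-u_F|^2=d-\E|u_F|^2 .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:sym}]
Let $r\in(0,1)$ and write $X=\sqrt r\,Y+\sqrt{1-r}\,Z$, where $Y$ and $Z$ are independent standard Gaussian vectors. Put $A_Y=\E[P(X)\mid Y]=A(1-r,\sqrt r\,Y)$. The entropy $H(K)$ is the sum of the mutual information $\mathcal I(F;Y)$ and of the conditional entropy of $F$ given $Y$. By \eqref{eq:pos},
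\begin{equation}\label{eq:chain}
H(K)\ge\mathcal I(F;Y)+\E\tr h(A_Y).
\end{equation}

We begin with the first term. A probability measure with mean $m$ has relative entropy at least $|m|^2/2$ with respect to the standard Gaussian measure, as one sees by testing the variational formula with $y\mapsto\langle m,y\rangle$. We apply this to the law of $Y$ given $F$, whose mean is $\sqrt r\,u_F$. With Lemma \ref{lem:fold}, this gives
\begin{equation}\label{eq:info}
\mathcal I(F;Y)\ge\frac r2\,\E|u_F|^2\ge\frac{4r}3\tr V .
\end{equation}

For the second term, the inequality $\log s\le s-1$ gives, for $a,b\in(0,1)$,
\[
h(a)+h'(a)(b-a)-h(b)=b\log\frac ba+(1-b)\log\frac{1-b}{1-a}\le\frac{(b-a)^2}{a(1-a)} .
\]
Let $(e_i)$ and $(f_j)$ be orthonormal eigenbases of $A$ and $A_Y$, with eigenvalues $a_i$ and $b_j$. We apply the above to $(a_i,b_j)$, multiply by $\langle e_i,f_j\rangle^2$ and sum, to obtain
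\[
\tr h(A)+\tr\big(h'(A)(A_Y-A)\big)-\tr h(A_Y)\le\sum_i\frac{|(A_Y-A)e_i|^2}{a_i(1-a_i)} .
\]
The function $x\mapsto(P(x)-A)e_i$ is even, has mean zero and has mean square $a_i(1-a_i)$. Its Hermite expansion therefore starts in degree at least $2$. Conditioning on $Y$ multiplies the component of degree $k$ by $r^{k/2}$, so $\E|(A_Y-A)e_i|^2\le r^2a_i(1-a_i)$. Since $\E A_Y=A$, it follows that
\begin{equation}\label{eq:loss}
\E\tr h(A_Y)\ge\tr h(A)-r^2d .
\end{equation}

Combining \eqref{eq:chain}, \eqref{eq:info} and \eqref{eq:loss}, we get
\[
H(K)\ge\tr h(A)+\frac{4r}3\tr V-r^2d .
\]
The choice $r=\frac2{3d}\tr V\in(0,\frac16]$ gives the result.
\end{proof}

\end{document}
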